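\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Omb}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hs}{\dot H^s}
\newcommand{\Rob}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Ga}{\mathbf\Gamma}
\newcommand{\tow}{\rightharpoonup}
\newcommand{\towt}{\stackrel{\tau}{\rightarrow}}
\newcommand{\dist}{\operatorname{dist}}

\title[Second order development of the subcritical Sobolev quotient]
{Second order Gamma-development of the subcritical fractional Sobolev
quotient on arbitrary bounded open sets}
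\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the development by $\Gamma$-convergence, up to order $\eps$, of the
energies associated with the embeddings
$\dot H^s(\Omega)\hookrightarrow L^{2^*-\eps}(\Omega)$, for every $0<s<N/2$ and
every bounded open set $\Omega$. The last term is the logarithm of a Robin
function defined up to the boundary. We deduce a sharp expansion of the optimal
constants, and we prove that optimal functions concentrate at a minimum point
of this function, with an explicit rate and profile.
\end{abstract}

\subjclass[2020]{35R11, 35B33, 35B44, 49J45}
\keywords{Critical Sobolev exponent, fractional Sobolev spaces,
$\Gamma$-convergence, Robin function, concentration}

\maketitle

\section{Introduction}

Let $N\ge1$ and $0<s<N/2$, and write $m:=N-2s$ and $p:=2^*=2N/m$. The
homogeneous Sobolev space $\Hs=\Hs(\R^N)$ is the completion of the real space
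$C_0^\infty(\R^N)$ for the Hilbert norm
$$
\|u\|^2=\langle u,u\rangle:=\int_{\R^N}|(-\Delta)^{\frac s2}u|^2dx
=\int_{\R^N}|\xi|^{2s}|\hat u(\xi)|^2d\xi .
$$
We denote Lebesgue norms by $\|\cdot\|_q$, and by $S^*$ the best constant in the
Sobolev inequality $\|u\|_p^p\le S^*\|u\|^p$.

Throughout the paper $\Om\subset\R^N$ is a nonempty bounded open set, with no
regularity assumed, and $V:=\Hs(\Om)$ is the closure of $C_0^\infty(\Om)$ in
$\Hs$. The constant $S^*$ is not attained in $V$. For small $\eps>0$, on the
other hand, compactness gives a maximizer for
\begin{equation}\label{eq_problem}
S^*_\eps:=\sup\big\{F_\eps(u):u\in V,\ \|u\|\le1\big\},\qquad
F_\eps(u):=\int_\Om|u|^{p-\eps}dx .
\end{equation}

Palatucci, Pisante and Sire \cite{PPS} studied the limit $\eps\to0$ in the space
$$
X:=\big\{(u,\mu)\in V\times\mathcal M(\R^N):\
\mu\ge|(-\Delta)^{\frac s2}u|^2dx,\ \mu(\R^N)\le1\big\},
$$
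with the topology $\tau$ of weak $L^p$ convergence for $u$ and weak$^*$
convergence for $\mu$. Their main theorem says that $F_\eps(u,\mu):=F_\eps(u)$
has the $\Gamma^+$-limit
$$
F(u,\mu)=\int_\Om|u|^pdx+S^*\sum_j\mu_j^{p/2},
$$
where the $\mu_j$ are the masses of the atoms of $\mu$ in $\Omb$. The maximum of
$F$ is $S^*$, and the set of its maximizers is
$$
X_0:=\{(0,\delta_x):x\in\Omb\}.
$$
Hence optimal functions concentrate at one point, but $F$ does not tell which
one, nor how fast. It is suggested in \cite{PPS} that the point could be found
through a higher order development by $\Gamma$-convergence, in the sense of
\cite{AB,BT}. The aim of the present paper is to obtain this development, for
all $s$ and all $\Om$.

\vspace{2mm}

In the local case $s=1$ the answer is classical for smooth domains. After the
work of Atkinson and Peletier \cite{AP} and of Brezis and Peletier \cite{BP},
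Han \cite{Han} and Rey \cite{Rey} found the blow-up rate and proved that the
concentration point is critical for the Robin function. For maximizers it is a
minimum point, see Flucher and Wei \cite{FW} and Wei \cite{Wei}. For a related
class of problems on irregular domains, Flucher, Garroni and M\"uller
\cite{FGM} extended the Robin function to the boundary by means of potential
theory; see Amar and Garroni \cite{AG} for a $\Gamma$-convergence treatment.
Pistoia and Rey \cite{PR} showed that on a nonsmooth domain the subcritical
solutions may concentrate at a boundary point.

For $0<s<1$, Choi, Kim and Lee \cite{CKL} proved the analogue of the theorem of
Han and Rey for the spectral fractional Laplacian, which is a different
operator. D\'avila, L\'opez R\'ios and Sire \cite{DLS} constructed concentrating
solutions, and De Nitti and K\"onig \cite{DK} obtained energy asymptotics for
the Brezis--Nirenberg problem. The closest result to ours is the recent one of
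De Marchis, Ianni and Salda\~na \cite{DIS}. For $0<s<1$, $N\ge2$ and smooth
$\Om$, they prove that positive low energy solutions of the Euler--Lagrange
equation of \eqref{eq_problem} blow up at a critical point of the Robin
function, and they find the rate and the limit profile. Their proof uses the
extension problem, boundary regularity and Pohozaev identities.

\vspace{2mm}

In our setting there is no boundary regularity and, for $s>1$, no maximum
principle. We therefore define the Robin function by a minimum problem. Let
$$
\Phi_y(x):=\gamma|x-y|^{-m},\qquad
\gamma:=\frac{\Ga(m/2)}{4^s\pi^{N/2}\Ga(s)},
$$
be the fundamental solution of $(-\Delta)^s$ with pole $y$, where $\Ga$ is
Euler's function. For $y\in\Omb$ set
\begin{equation}\label{eq_robin}
\begin{gathered}
\cA_y:=\big\{h\in\Hs:\ \eta(\Phi_y-h)\in V\ \text{ for all }
\eta\in C_0^\infty(\R^N\setminus\{y\})\big\},\\
\Rob(y):=\inf\big\{\|h\|^2:h\in\cA_y\big\}\in(0,+\infty].
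\end{gathered}
\end{equation}
When $\cA_y\ne\emptyset$ the infimum is attained at a unique $H_y$, and we put
$G_y:=\Phi_y-H_y$. For $y\in\Om$ the function $G_y$ is the Green function, and
$\Rob(y)=H_y(y)$ is the usual Robin function. Moreover $\Rob$ is lower
semicontinuous on $\Omb$, so that
$$
\Rob_*:=\min_{\Omb}\Rob\in(0,+\infty).
$$
These facts are proved in Section~\ref{sec_robin}. With $\psi:=\Ga'/\Ga$, we
also define
$$
b:=\frac{\Ga(s)\Ga(N)}{\Ga(\frac N2+s)\Ga(\frac N2)},\qquad
L:=\log b-\frac m2\Big(\psi(N)-\psi\big(\tfrac N2\big)\Big),\qquad
\kappa:=p\,e^{1+2L}.
$$

Our main result is the following.

\begin{theorem}\label{the_main}
Let $0<s<N/2$ and let $\Om\subset\R^N$ be a bounded open set. As $\eps\to0$, the
functionals
$$
F^{(1)}_\eps:=\frac{F_\eps-S^*}{\eps|\log\eps|},\qquad
F^{(2)}_\eps:=\frac{F_\eps-S^*+\frac12S^*\eps|\log\eps|}{\eps}
$$
$\Gamma^+$-converge in $(X,\tau)$ to the functionals $F^{(1)}$ and $F^{(2)}$
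which equal $-\infty$ on $X\setminus X_0$ and satisfy
$$
F^{(1)}(0,\delta_x)=-\frac{S^*}2,\qquad
F^{(2)}(0,\delta_x)=-\frac{S^*}2\log\big(\kappa\Rob(x)\big)
\qquad\forall x\in\Omb .
$$
\end{theorem}

\begin{corollary}\label{cor_constant}
As $\eps\to0$,
$$
S^*_\eps=S^*\Big(1-\frac\eps2|\log\eps|-\frac\eps2\log(\kappa\Rob_*)
+o(\eps)\Big).
$$
\end{corollary}

To describe optimal functions, set for $\lambda>0$ and $y\in\R^N$
$$
\Phi_{\lambda,y}(x):=\gamma(\lambda^2+|x-y|^2)^{-\frac m2},\qquad
\theta(\lambda):=\Big(\frac{b\lambda^m}{\gamma}\Big)^{\frac12},\qquad
U_{\lambda,y}:=\theta(\lambda)\Phi_{\lambda,y}.
$$
The $U_{\lambda,y}$ are the positive Sobolev extremals of norm one. Given
sequences $\lambda_n$ and $y_n$, we always write $\theta_n:=\theta(\lambda_n)$
and $U_n:=U_{\lambda_n,y_n}$.

\begin{theorem}\label{the_profile}
Let $\eps_n\to0$, and let $u_n\in V$ satisfy $\|u_n\|\le1$ and
$F_{\eps_n}(u_n)\ge S^*_{\eps_n}-o(\eps_n)$. Up to a subsequence and to changes
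of sign, there are $\lambda_n\to0$ and $y_n\to x_0\in\Omb$ with the following
properties.
\begin{itemize}
\item[(i)] The energy densities $|(-\Delta)^{\frac s2}u_n|^2dx$ converge
weakly$^*$ to $\delta_{x_0}$, and
$$
\Rob(x_0)=\Rob_*,\qquad
\frac{\theta_n^2}{\eps_n}\to\frac1{p\Rob_*},\qquad
\|u_n-U_n+\theta_nH_{x_0}\|=o(\sqrt{\eps_n}).
$$
\item[(ii)] If the $u_n$ are maximizers, then for every compact $D\subset\Om$
$$
\big\|(\lambda_n+|\cdot-y_n|)^{\frac m2}(u_n-U_n+\theta_nH_{x_0})
\big\|_{L^\infty(D)}=o(\sqrt{\eps_n}).
$$
In particular $u_n/\sqrt{\eps_n}\to G_{x_0}/\sqrt{p\Rob_*}$ locally uniformly in
$\Om\setminus\{x_0\}$. If $D$ is a neighborhood of $x_0$, then
$\eps_n\|u_n\|^2_{L^\infty(D)}\to p\,b^2\Rob_*$.
\item[(iii)] If the $u_n$ are maximizers and $s\le1$, then
$\eps_n\|u_n\|_\infty^2\to p\,b^2\Rob_*$, also when $x_0\in\partial\Om$.
\end{itemize}
\end{theorem}

Thus the Brezis--Peletier asymptotics hold for optimal functions of every order
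$s$. After normalization, the constants agree with those of \cite{DIS}. For
$s=1$ and the unit ball of $\R^3$ we get $\lambda_n/\eps_n\to\pi/32$, as in
\cite{AP}.

The next statement shows that a weak condition keeps $x_0$ inside $\Om$, and
that in general the boundary values of $\Rob$ cannot be dispensed with, nor be
recovered as limits of the interior ones.

\begin{proposition}\label{pro_boundary}
{\rm(i)} If $y\in\partial\Om$ and
$\limsup_{\rho\to0}\rho^{-2N}|B_\rho(y)\setminus\Om|>0$, then $\Rob(y)=+\infty$.
In particular, $x_0\in\Om$ whenever $\Om$ is of class $C^{0,1/2}$.

{\rm(ii)} If $N>4s$ and $T>1$, there is a bounded open set $\Om$, connected if
$N\ge2$, such that $0\in\partial\Om$, $\Rob(0)<+\infty$ and $\Rob\ge T\Rob(0)$
on $\Omb\setminus\{0\}$.
\end{proposition}

For $s=1$, singular domains in the same spirit appear in \cite{FGM,PR}. To our
knowledge, Theorem~\ref{the_main} and Corollary~\ref{cor_constant} are new for
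every $s\ne1$, and Theorem~\ref{the_profile} is new for $s>1$ even on smooth
domains. For $0<s<1$ it removes all assumptions on $\Om$, covers almost
maximizers, and identifies $x_0$ as a global minimum point. Unlike
\cite{DIS,Han,Rey}, we do not treat arbitrary low energy solutions, and our
uniform estimates for $s>1$ are interior ones.

Expanding the energy around the nearest Sobolev extremal is a known method; see
\cite{Rey,BE,CFW}, and \cite{FKK,DK} for its use on almost optimal functions.
The idea of extending the Robin function to $\Omb$ comes from \cite{FGM}. What
we add is the definition \eqref{eq_robin}, together with two arguments that
replace pointwise estimates on Green functions. The upper bound comes from weak
lower semicontinuity applied to the rescaled remainder. The recovery sequence
comes from writing $\Phi_{\lambda,y}$ as $\Phi_y$ times a multiplier of $\Hs$.
Both work in the same way at interior and at boundary points.

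\vspace{2mm}

Section~\ref{sec_prel} collects the known results that we need and establishes
the properties of $\Rob$. Section~\ref{sec_dev} contains the proofs of the
statements above.

\section{Preliminaries}\label{sec_prel}

We denote by $P$ and $Q$ the orthogonal projections of $\Hs$ onto $V$ and
$V^\perp$. We set $p':=p/(p-1)$ and $\Phi:=\Phi_0$. For $g\in L^{p'}$ one has
$\Phi*g\in\Hs$, $\|\Phi*g\|\le C\|g\|_{p'}$ and
$\langle\Phi*g,v\rangle=\int gv$ for all $v\in\Hs$.

\begin{theorem}[\cite{Lieb,CT}]\label{the_lieb}
The extremals of the Sobolev inequality form the set
$\mathcal E:=\{\alpha U_{\lambda,y}:\alpha\in\R,\ \lambda>0,\ y\in\R^N\}$.
Moreover, $(-\Delta)^s\Phi_{\lambda,y}=\lambda^{-N}K((\cdot-y)/\lambda)$, where
$$
K(x):=\frac{\Ga(\frac N2+s)}{\pi^{N/2}\Ga(s)}(1+|x|^2)^{-\frac{N+2s}2}.
$$
\end{theorem}

From $\int(1+|x|^2)^{-a}dx=\pi^{N/2}\Ga(a-\frac N2)/\Ga(a)$ we get $\int K=1$
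and $\|\Phi_{1,0}\|^2=\gamma/b$. Hence
\begin{equation}\label{eq_bubble}
\begin{gathered}
\|U_{\lambda,y}\|=1,\qquad\|U_{\lambda,y}\|_p^p=S^*,\qquad
(-\Delta)^sU_{\lambda,y}=U_{\lambda,y}^{p-1}/S^*,\\
U_{\lambda,y}(x)=\frac b{\theta(\lambda)}
\Big(1+\frac{|x-y|^2}{\lambda^2}\Big)^{-\frac m2}.
\end{gathered}
\end{equation}
Using the same integral with $a=N-m\eps/2$, we find, uniformly in $\lambda$ and
$y$,
\begin{equation}\label{eq_sub}
\int_{\R^N}U_{\lambda,y}^{p-\eps}dx
=S^*\theta(\lambda)^\eps\big(1-\eps L+O(\eps^2)\big).
\end{equation}

Let $T_{\lambda,y}$ be the span of $U_{\lambda,y}$,
$\partial_\lambda U_{\lambda,y}$ and the $\partial_{y_i}U_{\lambda,y}$, and let
$$
\cQ_{\lambda,y}(w):=\|w\|^2-\frac{p-1}{S^*}\int_{\R^N}U_{\lambda,y}^{p-2}w^2dx .
$$
Along sequences we write $T_n$ and $\cQ_n$. The following result of Chen, Frank
and Weth extends that of Bianchi and Egnell \cite{BE}. The parameter $s$ of
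\cite{CFW} is twice ours.

\begin{theorem}[{\cite[Theorem 1 and Sections 2--3]{CFW}}]\label{the_cfw}
There is $c>0$ such that
$$
\|u\|^2-(S^*)^{-2/p}\|u\|_p^2\ge c\,\dist(u,\mathcal E)^2\qquad\forall u\in\Hs,
$$
and the distance is attained when it is less than $\|u\|$. Moreover,
\begin{equation}\label{eq_gap}
\cQ_{\lambda,y}(w)\ge c_0\|w\|^2\quad\forall w\perp T_{\lambda,y},\qquad
c_0:=\frac{4s}{N+2s+2}.
\end{equation}
\end{theorem}

If $\lambda_n\to0$, the isometries
$v\mapsto\lambda_n^{-m/2}v((\cdot-y_n)/\lambda_n)$ tend weakly to zero, and
$U_n^{p-2}\tow0$ in $L^{p/(p-2)}$. Denoting by $\pi_n$ the orthogonal projection
onto $T_n$, we thus have, for each fixed $z\in\Hs$,
\begin{equation}\label{eq_weak}
\pi_nz\to0\qquad\text{and}\qquad\int_{\R^N}U_n^{p-2}z^2dx\to0 .
\end{equation}

\subsection{Two lemmas on multipliers}

For a function $\eta$ we write $\eta^{\lambda,y}:=\eta((\cdot-y)/\lambda)$. We
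fix $\chi\in C_0^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{3/2}$, and
we put $\zeta:=\chi-\chi(2\,\cdot)$. The first lemma is known (compare
\cite[Lemma 2.4]{PPS}), but we need the dependence on $\eta$.

\begin{lemma}\label{lem_cut}
For $\eta\in C_0^\infty(\R^N)$ and $u\in\Hs$ we have
$\|\eta^{\lambda,y}u\|\le C\|\eta\|_{H^N}\|u\|$, with $C=C(N,s)$. Moreover
$\eta V\subset V$, $\eta^{\lambda,y}u\to0$ as $\lambda\to0$, and
$\chi^{\lambda,y}u\to u$ as $\lambda\to\infty$.
\end{lemma}

\begin{proof}
By scaling and translation it suffices to prove the bound for $\lambda=1$,
$y=0$. We have
$$
|\xi|^s|\widehat{\eta u}|\le C\,|\hat\eta|*(|\cdot|^s|\hat u|)
+C\,(|\cdot|^s|\hat\eta|)*|\hat u| .
$$
The $L^2$ norm of the first term is at most $C\|\hat\eta\|_1\|u\|$. For the
second we use Plancherel's identity, H\"older's inequality and the embeddings
$\dot H^{N/2-s}\subset L^{N/s}$ and $\Hs\subset L^p$. They give the bound
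$C\||\xi|^{N/2}\hat\eta\|_2\|u\|$. This proves the inequality.

By density, the other claims need only be checked on smooth compactly supported
$u$. For these they are clear, since
$\|\eta^{\lambda,y}u\|=\lambda^{m/2}\|\eta\,u(y+\lambda\,\cdot)\|$.
\end{proof}

Applying the lemma to $(\chi^{1/\rho,y}-\chi^{\rho,y})v$ as $\rho\to0$, we see
that for $v\in\Hs$
\begin{equation}\label{eq_remove}
\eta v\in V\quad\forall\eta\in C_0^\infty(\R^N\setminus\{y\})
\qquad\Longrightarrow\qquad v\in V .
\end{equation}

\begin{lemma}\label{lem_mult}
Let $M(x):=|x|^m(1+|x|^2)^{-m/2}$ and $h\in\Hs$. Then $M^{\lambda,y}h\in\Hs$,
and $M^{\lambda,y}h\to h$ in $\Hs$ as $\lambda\to0$.
\end{lemma}

\begin{proof}
For $j\in\mathbb Z$ let $\eta_j(x):=\zeta(x)\,(M-1+\chi)(2^jx)$. The derivatives
of order $i$ of $M-1+\chi$ are $O(|x|^{m-i})$ at the origin and $O(|x|^{-2-i})$
at infinity. Therefore $\|\eta_j\|_{H^N}\le C2^{-\min\{m,2\}|j|}$. Since
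$\sum_j\zeta(2^{-j}x)=1$ for $x\ne0$,
$$
M^{\lambda,y}h-h=-\chi^{\lambda,y}h
+\sum_{j\in\mathbb Z}\eta_j^{2^j\lambda,y}h .
$$
By Lemma~\ref{lem_cut} the series converges in $\Hs$ uniformly in $\lambda$, and
each term on the right tends to zero as $\lambda\to0$.
\end{proof}

\subsection{The Robin function up to the boundary}\label{sec_robin}

Let $y\in\Omb$. If $h\in\cA_y$, then $\cA_y=h+V$ by \eqref{eq_remove}. Hence
$H_y=Qh$ is the unique element of least norm, and
\begin{equation}\label{eq_pyth}
\|h\|^2=\Rob(y)+\|h-H_y\|^2\qquad\forall h\in\cA_y .
\end{equation}
Elements of $V$ vanish a.e.\ outside $\Om$, so $h=\Phi_y$ a.e.\ there. The
Sobolev inequality then gives
\begin{equation}\label{eq_lower}
\Rob(y)\ge\gamma^2(S^*)^{-2/p}
\Big(\int_{\R^N\setminus\Om}|x-y|^{-2N}dx\Big)^{m/N}>0 .
\end{equation}

Next, $(1-\chi)\Phi=\sum_{j\ge1}\zeta(2^{-j}\cdot)\Phi$ belongs to $\Hs$, because
the $j$-th term has norm $C2^{-jm/2}$. If $B_{2\rho}(y)\subset\Om$, then
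$(1-\chi^{\rho,y})\Phi_y\in\cA_y$. Translations act continuously on $\Hs$, so the
map $y\mapsto H_y$ is continuous from $\Om$ to $\Hs$. In particular $\Rob$ is
finite and continuous in $\Om$.

\begin{proposition}\label{pro_robin}
Let $y\in\Omb$.
\begin{itemize}
\item[(i)] If $\Rob(y)<+\infty$, then $Q\Phi_{\lambda,y}\to H_y$ in $\Hs$ as
$\lambda\to0$.
\item[(ii)] If $\lambda_n\to0$, $y_n\to y$, $z_n\tow z$ in $\Hs$ and
$\Phi_{\lambda_n,y_n}-z_n\in V$, then $z\in\cA_y$.
\item[(iii)] $\Rob$ is lower semicontinuous on $\Omb$.
\item[(iv)] Every $k\in V^\perp$ is continuous in $\Om$, where it satisfies
$k(x)=\langle k,H_x\rangle$. In particular $|k|\le\Rob^{1/2}\|k\|$ in $\Om$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) We have $\Phi_{\lambda,y}=M^{\lambda,y}\Phi_y$. The function
$v:=\Phi_{\lambda,y}-M^{\lambda,y}H_y$ lies in $\Hs$ by Lemma~\ref{lem_mult}. If
$\eta\in C_0^\infty(\R^N\setminus\{y\})$, then $\eta M^{\lambda,y}$ is in the
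same class, so $\eta v=\eta M^{\lambda,y}(\Phi_y-H_y)\in V$. By
\eqref{eq_remove}, $v\in V$. Using Lemma~\ref{lem_mult} again,
$$
Q\Phi_{\lambda,y}=Q(M^{\lambda,y}H_y)\to QH_y=H_y .
$$

(ii) Let $\eta\in C_0^\infty(\R^N\setminus\{y\})$. Then
$\eta\Phi_{\lambda_n,y_n}\to\eta\Phi_y$ in $C_0^\infty$ and
$\eta z_n\tow\eta z$. Since $\eta(\Phi_{\lambda_n,y_n}-z_n)\in V$ and $V$ is
weakly closed, $\eta(\Phi_y-z)\in V$.

(iii) Let $y_n\to y$ with $\Rob(y_n)\to l<+\infty$. By (i) there are
$\lambda_n\to0$ such that $z_n:=Q\Phi_{\lambda_n,y_n}$ satisfies
$\|z_n\|^2\to l$. By (ii), a weak cluster point $z$ belongs to $\cA_y$. Hence
$\Rob(y)\le\|z\|^2\le l$.

(iv) By Theorem~\ref{the_lieb}, $\langle k,\Phi_{\lambda,x}\rangle$ is the
convolution of $k$ with an approximate identity, and it tends to $k(x)$ for
a.e.\ $x$. It also equals $\langle k,Q\Phi_{\lambda,x}\rangle$, which for
$x\in\Om$ tends to $\langle k,H_x\rangle$ by (i). The last expression is
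continuous in $x$.
\end{proof}

For $y\in\Om$, part (iv) gives $\Rob(y)=H_y(y)$. Also,
$(-\Delta)^sG_y=\delta_y$ in $\Om$ because $H_y\in V^\perp$, and $G_y$ is
locally in $V$ away from $y$. So $G_y$ is the Green function, as claimed in the
introduction.

\section{Asymptotic development of the Sobolev quotient}\label{sec_dev}

It is convenient to work with
$$
E_\eps(u):=\frac1\eps\log\frac{F_\eps(u)}{S^*}-\frac12\log\eps .
$$
We have $F^{(2)}_\eps/S^*=\phi_\eps(E_\eps)$, where
$\phi_\eps(a):=\eps^{-1}\big(e^{\eps a+\frac\eps2\log\eps}-1
-\frac\eps2\log\eps\big)$. The function $\phi_\eps$ is increasing and tends to
the identity locally uniformly. Hence $F^{(2)}_\eps/S^*$ and $E_\eps$ have the
same upper and lower limits along every sequence.

In the sequel $\eps_n\to0$, and we omit the index $n$ inside proofs when no
confusion can arise. We first identify the shape of a sequence whose energy
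tends to $S^*$.

\begin{lemma}\label{lem_dec}
Let $(u_n,\mu_n)\in X$ satisfy $\liminf F_{\eps_n}(u_n)\ge S^*$. Then
$F_{\eps_n}(u_n)\to S^*$ and, up to a subsequence and to changes of sign,
\begin{equation}\label{eq_dec}
u_n=\alpha_nU_n+w_n,\qquad\alpha_n\to1,\quad\|w_n\|\to0,\quad
\lambda_n\to0,\quad y_n\to x_0\in\Omb,
\end{equation}
with $w_n\perp T_n$. Moreover, for any sequence in $X$, \eqref{eq_dec} implies
$(u_n,\mu_n)\towt(0,\delta_{x_0})$.
\end{lemma}

\begin{proof}
H\"older's inequality gives $F_\eps(u)\le|\Om|^{\eps/p}\|u\|_p^{p-\eps}$. Hence
$F_{\eps_n}(u_n)\to S^*$, $\|u_n\|_p^p\to S^*$ and $\|u_n\|\to1$. By
Theorem~\ref{the_cfw}, $\dist(u_n,\mathcal E)\to0$. Let $\alpha_nU_n$ be a
nearest point, with $\alpha_n>0$ after a change of sign. Then $w_n\perp T_n$ by
minimality, and $\alpha_n\to1$.

Outside $\Om$ we have $\alpha_nU_n=-w_n$. So the mass which the probability
measures $U_n^pdx/S^*$ give to $\Om$ tends to one. As $\Om$ is bounded, this
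excludes $\lambda_n\to\infty$, $|y_n|\to\infty$, and the convergence of
$(\lambda_n,y_n)$ to a pair with $\lambda>0$. Thus, along a subsequence,
$\lambda_n\to0$ and $y_n\to x_0$. The measures then tend to $\delta_{x_0}$, so
$x_0\in\Omb$.

Finally, \eqref{eq_dec} gives $\|u_n-U_n\|\to0$. Hence $u_n\tow0$, and
$|(-\Delta)^{\frac s2}u_n|^2dx$ tends weakly$^*$ to $\delta_{x_0}$. The positive
measure $\mu_n-|(-\Delta)^{\frac s2}u_n|^2dx$ has mass at most
$1-\|u_n\|^2\to0$.
\end{proof}

\begin{lemma}\label{lem_exp}
Let $u_n\in V$, $\|u_n\|\le1$, satisfy \eqref{eq_dec} with $w_n\perp U_n$. Put
$d_n:=1-\|u_n\|^2$ and $t_n:=\theta_n^2/\eps_n$. Then $\theta_n\le C\|w_n\|$. If
either $F_{\eps_n}(u_n)\to S^*$ or $\theta_n^{\eps_n}\to1$, then
\begin{equation}\label{eq_exp}
E_{\eps_n}(u_n)=\frac12\log t_n-L-\frac p2\,\frac{d_n+\cQ_n(w_n)}{\eps_n}
+o\Big(1+\frac{d_n+\|w_n\|^2}{\eps_n}\Big).
\end{equation}
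\end{lemma}

\begin{proof}
Let $r:=p-\eps$, and fix a large ball $B\supset\Om$ centered at the origin.
Outside $B$ we have $w=-\alpha U_n$, and $U_n$ is comparable to
$\theta|x|^{-m}$. This gives $\theta\le C\|w\|_p\le C\|w\|$. Since $rm\to2N$, it
also gives $\|w\|_{L^r(\R^N\setminus B)}\le C\theta$. Using H\"older's
inequality in $B$, we obtain $\|w\|_r\le C\|w\|$. By \eqref{eq_sub},
$\|U_n\|_r\le C$.

Fix $0<\delta<\min\{1,p-2\}$. For small $\eps$ and all $a>0$, $c\in\R$,
$$
\Big||a+c|^r-a^r-ra^{r-1}c-\tfrac{r(r-1)}2a^{r-2}c^2\Big|
\le C\big(a^{r-2-\delta}|c|^{2+\delta}+|c|^r\big),
$$
as one sees by separating the cases $|c|\le a/2$ and $|c|>a/2$. Integrating over
$\R^N$ and using H\"older's inequality in $L^r$,
\begin{align*}
F_\eps(u)={}&\alpha^r\int U_n^r+r\alpha^{r-1}\int U_n^{r-1}w\\
&+\tfrac{r(r-1)}2\alpha^{r-2}\int U_n^{r-2}w^2+O(\|w\|^{2+\delta}).
\end{align*}

By \eqref{eq_bubble}, $U_n^{-\eps}=\theta^\eps\omega^\eps$ with
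$\omega:=b^{-1}(1+|x-y_n|^2/\lambda_n^2)^{m/2}$. For $j=1,2$, the norm of
$U_n^{p-j}(\omega^\eps-1)$ in $L^{p/(p-j)}$ does not depend on $\lambda_n$ and
$y_n$. It is $O(\eps)$, because
$|\omega^\eps-1|\le\eps(1+\omega^\eps)|\log\omega|$ and $U_{1,0}^p$ decays like
$|x|^{-2N}$. Since $\theta^\eps\le1$ and
$\int U_n^{p-1}w=S^*\langle U_n,w\rangle=0$, it follows that
$$
\int U_n^{r-1}w=O(\eps\|w\|),\qquad
\int U_n^{r-2}w^2=\theta^\eps\int U_n^{p-2}w^2+O(\eps\|w\|^2).
$$
Moreover $\alpha^2=1-d-\|w\|^2$, so that
$\alpha^r=1-(\frac p2+o(1))(d+\|w\|^2)$. Together with \eqref{eq_sub}, these
formulas give
$$
F_\eps(u)=S^*\theta^\eps\Big(1-\eps L-\frac p2\big(d+\cQ_n(w)\big)\Big)
+o\big(\eps+d+\|w\|^2\big).
$$
In particular, $F_\eps(u)\to S^*$ if and only if $\theta^\eps\to1$. In that case
we take logarithms and obtain \eqref{eq_exp}.
\end{proof}

\subsection{Proof of the $\Gamma^+$-development}

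\begin{definition}
Functionals $J_\eps$ on $X$ $\Gamma^+$-converge to $J:X\to[-\infty,+\infty)$ if
the following holds at every $(u,\mu)\in X$. Every family
$(u_\eps,\mu_\eps)\towt(u,\mu)$ in $X$ satisfies
$\limsup J_\eps(u_\eps,\mu_\eps)\le J(u,\mu)$, and at least one such family
satisfies $\liminf J_\eps(u_\eps,\mu_\eps)\ge J(u,\mu)$.
\end{definition}

We begin with the upper bound. It contains two remainder terms, which will
determine the rate and the profile.

\begin{proposition}\label{pro_sup}
Let $u_n\in V$ with $\|u_n\|\le1$ and $\inf_nE_{\eps_n}(u_n)>-\infty$. Up to a
subsequence and to changes of sign, \eqref{eq_dec} holds with
$\Rob(x_0)<+\infty$, $\alpha_n=1+O(\eps_n)$ and
$\theta_n^2/\eps_n\to t\in(0,+\infty)$. Moreover, with $\sigma:=p\,t\,\Rob(x_0)$,
\begin{equation}\label{eq_sup}
\begin{aligned}
E_{\eps_n}(u_n)\le{}&-\frac12\log\big(\kappa\Rob(x_0)\big)
-\frac12(\sigma-1-\log\sigma)\\
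&-\frac{p\,t\,c_0}2\Big\|\frac{w_n}{\theta_n}+H_{x_0}\Big\|^2+o(1).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
The assumption gives $\liminf F_{\eps_n}(u_n)\ge S^*$, so Lemmas~\ref{lem_dec}
and \ref{lem_exp} apply. Let $Y_n:=(d_n+\|w_n\|^2)/\eps_n$. By
Lemma~\ref{lem_exp} and \eqref{eq_gap}, there is $c>0$ such that for large $n$
$$
t_n\le CY_n\qquad\text{and}\qquad
-C\le E_{\eps_n}(u_n)\le\frac12\log t_n+C-cY_n .
$$
Hence $Y_n$ is bounded, and $t_n$ is bounded and bounded away from zero. In
particular $\alpha_n=1+O(\eps_n)$, and $z_n:=-w_n/\theta_n$ is bounded in $\Hs$.
Passing to a subsequence, $t_n\to t\in(0,+\infty)$ and $z_n\tow z$. Since
$d_n\ge0$, \eqref{eq_exp} gives
\begin{equation}\label{eq_step}
E_{\eps_n}(u_n)\le\frac12\log t-L-\frac{p\,t}2\,\cQ_n(z_n)+o(1).
\end{equation}

We have $\Phi_{\lambda_n,y_n}-z_n/\alpha_n=u_n/(\alpha_n\theta_n)\in V$. By
Proposition~\ref{pro_robin}(ii), $z\in\cA_{x_0}$, and so $\Rob(x_0)<+\infty$.

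It remains to bound $\cQ_n(z_n)$ from below. Weak convergence,
\eqref{eq_weak} and the Cauchy--Schwarz inequality give
$$
\cQ_n(z_n)=\|z\|^2+\cQ_n(z_n-z)+o(1).
$$
The function $z_n-z+\pi_nz$ is orthogonal to $T_n$. Also $\pi_nz\to0$, and the
forms $\cQ_n$ are uniformly bounded. Thus \eqref{eq_gap} yields
$\cQ_n(z_n-z)\ge c_0\|z_n-z\|^2+o(1)$. By \eqref{eq_pyth}, and since $c_0<1$ and
$z_n-z\tow0$,
\begin{align*}
\cQ_n(z_n)&\ge\Rob(x_0)+\|z-H_{x_0}\|^2+c_0\|z_n-z\|^2+o(1)\\
&\ge\Rob(x_0)+c_0\|z_n-H_{x_0}\|^2+o(1).
\end{align*}
We insert this in \eqref{eq_step} and use the identity
\begin{equation}\label{eq_ident}
\frac12\log t-L-\frac{p\,t}2\Rob(x_0)
=-\frac12\log\big(\kappa\Rob(x_0)\big)-\frac12(\sigma-1-\log\sigma)
\end{equation}
to obtain \eqref{eq_sup}.
\end{proof}

We now construct the recovery sequences. They are centered exactly at $x_0$,
also when $x_0\in\partial\Om$.

\begin{proposition}\label{pro_rec}
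Let $x_0\in\Omb$ with $\Rob(x_0)<+\infty$. Define $\lambda_\eps$ by
$\theta(\lambda_\eps)^2=\eps/(p\Rob(x_0))$, and set
$\bar u_\eps:=PU_{\lambda_\eps,x_0}/\|PU_{\lambda_\eps,x_0}\|$. Then
$$
\|\bar u_\eps-U_{\lambda_\eps,x_0}\|\to0\qquad\text{and}\qquad
E_\eps(\bar u_\eps)\to-\frac12\log\big(\kappa\Rob(x_0)\big).
$$
\end{proposition}

\begin{proof}
Write $U:=U_{\lambda_\eps,x_0}$ and $\theta:=\theta(\lambda_\eps)$. By
Proposition~\ref{pro_robin}(i), $QU/\theta\to H_{x_0}$ strongly. Hence
$\alpha:=\langle\bar u_\eps,U\rangle=\|PU\|=1+O(\theta^2)$. The function
$$
w:=\bar u_\eps-\alpha U=(\alpha^{-1}-\alpha)U-\alpha^{-1}QU
$$
is orthogonal to $U$, and $w/\theta\to-H_{x_0}$ strongly. By \eqref{eq_weak},
$\cQ_{\lambda_\eps,x_0}(w)=\theta^2(\Rob(x_0)+o(1))$. Since $\theta^\eps\to1$, we
may apply \eqref{eq_exp} with $d=0$. The claim follows from \eqref{eq_ident}
with $\sigma=1$.
\end{proof}

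\begin{proof}[\bf Proof of Corollary~\ref{cor_constant}]
Let $u_\eps$ be maximizers. Proposition~\ref{pro_rec}, applied at a minimum
point of $\Rob$, gives
$\liminf E_\eps(u_\eps)\ge-\frac12\log(\kappa\Rob_*)$. Since
$\sigma-1-\log\sigma\ge0$, Proposition~\ref{pro_sup} gives the opposite
inequality for the upper limit. Hence
$F^{(2)}_\eps(u_\eps)\to-\frac{S^*}2\log(\kappa\Rob_*)$, which is the claim.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{the_main}]
Let $(u_\eps,\mu_\eps)\towt(u,\mu)$ with
$\limsup F^{(2)}_\eps(u_\eps,\mu_\eps)>-\infty$. We apply
Proposition~\ref{pro_sup} to a sequence realizing this upper limit. By
Lemma~\ref{lem_dec} we have $(u,\mu)=(0,\delta_{x_0})$, and by \eqref{eq_sup}
the upper limit is at most $F^{(2)}(0,\delta_{x_0})$. At points where $F^{(2)}$
is finite, Proposition~\ref{pro_rec} and the last claim of Lemma~\ref{lem_dec}
show that $(\bar u_\eps,|(-\Delta)^{\frac s2}\bar u_\eps|^2dx)$ is a recovery
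sequence. At the other points the constant sequence is one. This proves the
statement for $F^{(2)}_\eps$.

Next, $F^{(1)}_\eps=-S^*/2+F^{(2)}_\eps/|\log\eps|$, and $F^{(2)}_\eps\le C$ on
$X$ by Corollary~\ref{cor_constant}. So every upper limit of $F^{(1)}_\eps$ is
at most $-S^*/2$. If such an upper limit is finite along a convergent family,
then $F_\eps\to S^*$ along a subsequence, and the limit point lies in $X_0$ by
Lemma~\ref{lem_dec}.

For $x\in\Om$, the family of Proposition~\ref{pro_rec} is a recovery sequence
for $F^{(1)}$ too. For $x\in\partial\Om$, take $x_k\in\Om$ with $x_k\to x$.
Choose $\bar\eps_k\downarrow0$ such that, for $\eps\le\bar\eps_k$, the family
built at $x_k$ satisfies
$$
\lambda_\eps\le\frac1k,\qquad
\|\bar u_\eps-U_{\lambda_\eps,x_k}\|\le\frac1k,\qquad
F^{(1)}_\eps(\bar u_\eps)\ge-\frac{S^*}2-\frac1k .
$$
Using this family for $\bar\eps_{k+1}<\eps\le\bar\eps_k$, we get a recovery
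sequence for $(0,\delta_x)$.
\end{proof}

\subsection{Location, rate and profile of optimal functions}

\begin{proof}[\bf Proof of Theorem~\ref{the_profile}(i)]
By Corollary~\ref{cor_constant},
$E_{\eps_n}(u_n)\to-\frac12\log(\kappa\Rob_*)$. Comparing with \eqref{eq_sup},
we find
\begin{equation}\label{eq_strong}
\Rob(x_0)=\Rob_*,\qquad\sigma=1,\qquad
w_n/\theta_n\to-H_{x_0}\ \text{ in }\Hs .
\end{equation}
Since $\alpha_n=1+O(\eps_n)$, this gives the three formulas in (i). The
convergence of the energy densities follows from Lemma~\ref{lem_dec}.
\end{proof}

For the uniform estimates we use a weighted supremum argument, of the kind
which is standard in small energy regularity theory. We keep the sequences
$\lambda_n$ and $y_n$ just found.

\begin{lemma}\label{lem_unif}
Let $O\subset\R^N$ be open, and let
$$
\ell_n(x):=\min\{\lambda_n+|x-y_n|,\ \dist(x,\R^N\setminus O),\ 1\}.
$$
Let $g_n\ge0$ satisfy $\|g_n\|_{p'}=o(\theta_n)$. Assume that each
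$v_n:=\Phi*g_n$ is bounded in $O$ and that, with $C$ independent of $n$,
$$
g_n\le C(U_n+v_n+\theta_n)^{p-2}(v_n+\theta_n)+C\theta_nU_n^{p-1}
\quad\text{a.e.\ in }O .
$$
Then $\sup_O\ell_n^{m/2}v_n=o(\theta_n)$.
\end{lemma}

\begin{proof}
Let $\Lambda:=\sup_O\ell^{m/2}v<+\infty$. We have $\ell^{m/2}U_n\le C$,
$\ell\le1$ and $(p-1)m/2=m/2+2s$. Hence
$$
\ell^{\frac m2+2s}g\le C(1+\Lambda)^{p-2}(\Lambda+\theta)
\quad\text{a.e.\ in }O .
$$
Let $x\in O$ and $0<\delta\le1/2$. The ball $B:=B_{\delta\ell(x)}(x)$ is
contained in $O$, and $\ell\ge\ell(x)/2$ on $B$ since $\ell$ is $1$-Lipschitz.
Moreover, $\int_B\Phi_x=C(\delta\ell(x))^{2s}$ and
$\|\Phi_x\|_{L^p(\R^N\setminus B)}=C(\delta\ell(x))^{-m/2}$. Splitting the
integral which defines $v(x)$ and taking the supremum over $x$, we get
$$
\Lambda\le C\delta^{2s}(1+\Lambda)^{p-2}(\Lambda+\theta)
+C\delta^{-\frac m2}\|g\|_{p'} .
$$
Choose $\delta=\delta_0(1+\Lambda)^{-2/m}$ with $\delta_0\le1/2$. As
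$p-2=4s/m$,
$$
\Lambda\le C\delta_0^{2s}(\Lambda+\theta)
+C\delta_0^{-\frac m2}(1+\Lambda)\|g\|_{p'} .
$$
For small $\delta_0$ and large $n$, the terms containing $\Lambda$ on the right
can be absorbed on the left. Thus $\limsup\Lambda/\theta\le C\delta_0^{2s}$, and
we let $\delta_0\to0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{the_profile}(ii) and (iii)]
Let $r:=p-\eps$ and $\beta(a):=|a|^{r-2}a/S^*_\eps$. A maximizer $u$ satisfies
$\langle u,\varphi\rangle=\int f\varphi$ for all $\varphi\in V$, where
$f:=\beta(u)\in L^{p'}$. Recall that $\theta^2$ is comparable to $\eps$.

\emph{Step 1: each $u$ is locally bounded in $\Om$.} The function $u-\Phi*f$
lies in $V^\perp$, so it is locally bounded in $\Om$ by
Proposition~\ref{pro_robin}(iv). Suppose that $u\in L^a_{\rm loc}(\Om)$ with
$a\ge p$. The Hardy--Littlewood--Sobolev inequality gives
$u\in L^{\tilde a}_{\rm loc}(\Om)$ with
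$$
\frac1{\tilde a}=\frac{r-1}a-\frac{2s}N\le\frac1a-\frac\eps p ,
$$
as long as this number is positive. If it is zero we get every finite exponent,
and if it is negative we get $L^\infty_{\rm loc}(\Om)$. The claim follows after
finitely many steps.

\emph{Step 2: the equation for $w$.} Put $g:=f-\alpha U_n^{p-1}/S^*$, so that
$k:=w-\Phi*g\in V^\perp$. In $\Om$ we have $c\,\theta\le U_n\le b/\theta$, and
hence $U_n^{-\eps}=1+O(\eps|\log\eps|)$. Also $\alpha=1+O(\eps)$ and
$S^*_\eps=S^*+O(\eps|\log\eps|)$. Therefore, in $\Om$ and for every $a\in\R$,
\begin{equation}\label{eq_beta}
\Big|\beta(\alpha U_n+a)-\frac{\alpha U_n^{p-1}}{S^*}\Big|
\le C(U_n+|a|)^{p-2}|a|+C\eps|\log\eps|\,U_n^{p-1}.
\end{equation}
Outside $\Om$ we have $f=0$ and $|w|=\alpha U_n$. Thus, in all of $\R^N$,
\begin{equation}\label{eq_g}
|g|\le C(U_n+|w|)^{p-2}|w|+C\eps|\log\eps|\,U_n^{p-1}.
\end{equation}
By H\"older's inequality, \eqref{eq_strong} and \eqref{eq_weak},
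$$
\|U_n^{p-2}w\|_{p'}\le C\Big(\int U_n^{p-2}w^2\Big)^{1/2}=o(\theta).
$$
Since $\|w\|_p^{p-1}$ and $\eps|\log\eps|$ are $o(\theta)$ too, we get
$\|g\|_{p'}=o(\theta)$. Then \eqref{eq_strong} gives
$\|k+\theta H_{x_0}\|=o(\theta)$.

\emph{Step 3: proof of {\rm(ii)}.} Let $O$ be open with $D\subset O\Subset\Om$,
and let $v:=\Phi*|g|$. By Step 1, $v$ is bounded in $O$. By Step 2 and
Proposition~\ref{pro_robin}(iv), uniformly in $O$,
$$
|w+\theta H_{x_0}|\le v+o(\theta)\qquad\text{and}\qquad|w|\le v+C\theta .
$$
In view of \eqref{eq_g}, Lemma~\ref{lem_unif} applies to $|g|$. On $D$, the
weight $\lambda_n+|x-y_n|$ is bounded and is at most $C\ell_n$. Moreover
$(\lambda_n+|x-y_n|)^{m/2}|1-\alpha|U_n=O(\eps)$. This proves the weighted
estimate in (ii).

On compact subsets of $\Om\setminus\{x_0\}$, this estimate gives
$u/\theta=\Phi_{\lambda_n,y_n}-H_{x_0}+o(1)\to G_{x_0}$. On $D$ it gives
$|u-U_n|\le C\theta+o(\theta)\lambda_n^{-m/2}=o(1)$. If $D$ is a neighborhood of
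$x_0$, we conclude that $\|u\|_{L^\infty(D)}=b/\theta+o(1)$. The two limits in
(ii) now follow from $\theta^2/\eps\to1/(p\Rob_*)$.

\emph{Step 4: proof of {\rm(iii)}.} For $s\le1$ the weak comparison principle
gives $|u|\le\Phi*|f|$; it is obtained with the test functions
$(\pm u-\Phi*|f|)^+\in V$. The iteration of Step 1 then shows that
$u\in L^\infty(\R^N)$. Set
$$
\tilde g:=\big(|f|-\alpha U_n^{p-1}/S^*\big)^+\le|g|,\qquad
\tilde v:=\Phi*\tilde g .
$$
Then $\tilde v$ is bounded and $|u|\le\alpha U_n+\tilde v$. Consequently
$|f|\le\beta(\alpha U_n+\tilde v)$. By \eqref{eq_beta}, and since $\tilde g=0$
outside $\Om$, Lemma~\ref{lem_unif} applies to $\tilde g$ with $O=\R^N$. It
gives $\tilde v\le o(\theta)\lambda_n^{-m/2}=o(1)$, whence
$\limsup\theta\|u\|_\infty\le b$.

Finally, $\lambda_n^{m/2}u(y_n+\lambda_n\,\cdot)\to U_{1,0}$ in $L^p$. This
implies $\liminf\theta\|u\|_\infty\ge b$, and (iii) follows.
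\end{proof}

\subsection{Concentration at the boundary}

\begin{proof}[\bf Proof of Proposition~\ref{pro_boundary}]
(i) If $\Rob(y)<+\infty$, the integral in \eqref{eq_lower} is finite. Hence
$$
\rho^{-2N}|B_\rho(y)\setminus\Om|
\le\int_{B_\rho(y)\setminus\Om}|x-y|^{-2N}dx\to0\qquad\text{as }\rho\to0 .
$$
If $\Om$ is of class $C^{0,1/2}$, then near any $y\in\partial\Om$ its complement
contains, in suitable coordinates centered at $y$, a cusp
$\{x_N<-C|x'|^{1/2}\}$. So $|B_\rho(y)\setminus\Om|\ge c\rho^{2N-1}$ for small
$\rho$, and $\Rob(y)=+\infty$.

(ii) Fix $\Lambda>1$. For $j\ge0$, let $l_j>0$ be a small number to be chosen,
such that $\rho_j:=\Lambda l_j^2\le l_j/4$. Put
$$
Z_j:=\{a\in l_j\mathbb Z^N:\ 2^{-j-1}+l_j\le|a|\le2^{-j}-l_j\}.
$$
Then $\#Z_j\le Cl_j^{-N}$. If $l_j$ is small, every point of the shell
$\{2^{-j-1}\le|x|\le2^{-j}\}$ is within distance $C(N)l_j$ of $Z_j$. Define
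$$
\Om:=B_1\setminus\Big(\{0\}\cup\bigcup_{j\ge0}\bigcup_{a\in Z_j}
\overline{B_{\rho_j}(a)}\Big).
$$
The removed balls are disjoint and accumulate only at the origin. So $\Om$ is
open, it is connected if $N\ge2$, and $0\in\partial\Om$. By (i), $\Rob=+\infty$
on $\partial\Om\setminus\{0\}$.

Let $x\in\Om$ lie in the $j$-th shell. Restricting the integral in
\eqref{eq_lower} to the nearest hole of that shell, we get
$$
\Rob(x)\ge c\,(\rho_j^Nl_j^{-2N})^{m/N}=c\,\Lambda^m,\qquad c=c(N,s)>0 .
$$

To bound $\Rob(0)$, let $\varphi_j:=\Phi\sum_{a\in Z_j}\chi^{\rho_j,a}$. The
summands have disjoint supports, all contained in the $j$-th shell. Hence
$\|D^i\varphi_j\|_2^2\le C_jl_j^{-N}\rho_j^{N-2i}$ for $i=0$ and $i=N$, where
$C_j$ does not depend on $l_j$. By interpolation,
$$
\|\varphi_j\|^2\le C_jl_j^{-N}\rho_j^m=C_j\Lambda^ml_j^{2m-N}.
$$
The condition $N>4s$ means that $2m>N$. We can thus choose $l_j$ so small that
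$\|\varphi_j\|\le2^{-j}$. By Lemma~\ref{lem_cut}, the function
$$
h:=(1-\chi(2\,\cdot))\Phi+\chi(2\,\cdot)\sum_{j\ge0}\varphi_j
$$
satisfies $\|h\|\le C(N,s)$. Moreover, $\Phi-h$ is smooth away from the origin
and vanishes near $\R^N\setminus B_1$ and near each closed hole. So
$\eta(\Phi-h)\in C_0^\infty(\Om)$ for every
$\eta\in C_0^\infty(\R^N\setminus\{0\})$, and $h\in\cA_0$. Therefore
$\Rob(0)\le C(N,s)^2$, and it suffices to take $\Lambda$ large.
\end{proof}

On these sets, by Theorem~\ref{the_profile}, all optimal functions concentrate
at the boundary point $0$, and Corollary~\ref{cor_constant} becomes false if
$\Rob_*$ is replaced by $\inf_\Om\Rob$.

\end{document}
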